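# Volume distortion and Ricci curvature without equiregularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrachev, Barilari and Paoli expanded the distortion of a smooth volume along ample and equiregular extremals of a fiberwise quadratic Hamiltonian, in terms of a volume geodesic derivative and a Ricci curvature. We remove the equiregularity assumption. After a renormalization of the volume derivative, which is trivial in the equiregular case, the expansion holds for every smooth Hamiltonian whenever the distortion is not flat, and it extends to all orders. A sub-Riemannian example shows that no formula in the unrenormalized invariants is possible. We also prove a version that is uniform in the initial covector. For analytic structures the uniformity persists up to the abnormal covectors.

## 1. Introduction

On a Riemannian $n$-manifold, the Ricci tensor gives the first correction to the Euclidean volume in normal coordinates. For a weighted volume $\mu=e^{\psi}\mathrm{vol}_g$, the Jacobian of $v\mapsto\gamma(t)=\exp_x(tv)$ is a constant multiple of
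$$t^n\,e^{\psi(\gamma(t))-\psi(x)}\Big(1-\frac{t^2}{6}\mathrm{Ric}^g(v,v)+O(t^3)\Big).$$
The weight and the curvature thus appear in separate factors.

The Jacobian makes sense for any Hamiltonian flow. Let $M$ be an $n$-manifold with a smooth volume form $\mu$, and let $H$ be a smooth function on an open subset of $T^*M$. For $\lambda\in T_x^*M$ write $\lambda(t)=e^{t\vec H}(\lambda)$ and $\gamma(t)=\pi(\lambda(t))$. Define $J$ by
$$(\pi\circ e^{t\vec H})^*\mu\,\big|_{T_\lambda(T_x^*M)}=J(\lambda,t)\,\mu^*_\lambda,\tag{1.1}$$
where $\mu^*$ is the volume on $T^*_xM$ dual to $\mu_x$. We call $\lambda$ *ample* if $J(\lambda,\cdot)$ is not flat at $0$. In that case $J(\lambda,t)\sim C_\lambda t^{\mathcal N(\lambda)}$ with $C_\lambda\ne0$.

Agrachev, Barilari and Paoli [1] consider the Hamiltonians
$$H(p,x)=\frac12\sum_{i=1}^k\langle p,X_i(x)\rangle^2+\langle p,X_0(x)\rangle+\frac12Q(x),\tag{1.2}$$
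with $X_1,\dots,X_k$ independent and under a bracket condition. These include sub-Riemannian Hamiltonians. For them, ampleness means that the flag of iterated brackets along $\gamma$ fills the tangent space (Section 3). The extremal is *equiregular* if the dimensions of this flag are constant in time. The main theorem of [1] states that, along an ample and equiregular extremal,
$$J(\lambda,t)=C_\lambda t^{\mathcal N(\lambda)}e^{\int_0^t\rho(\lambda(s))ds}\Big(1-\frac{t^2}{6}\operatorname{tr}\mathcal R_\lambda+o(t^2)\Big).\tag{1.3}$$
Here $\rho$ is the volume geodesic derivative, and $\mathcal R_\lambda$ is the curvature operator of Agrachev, Barilari and Rizzi [2].

Equiregularity is a real restriction. Ample geodesics leave every point of a sub-Riemannian manifold [2, Section 5.2], but no ample equiregular geodesic leaves a point of the Martinet surface. In the Engel group, most geodesics lose equiregularity infinitely many times [8]. The aim of this paper is to remove this hypothesis.

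The invariants in (1.3) are defined at every ample covector. For a function $t^{-r}g(t)$ with $g$ smooth, let $\operatorname{f.p.}$ (finite part) denote the coefficient of $t^0$ in its Laurent expansion. Let $q(\lambda,t)$ be the trace of the second differential of the time derivative of the geodesic cost (Section 2). It does not involve $\mu$. Set
$$\rho(\lambda)=\operatorname{f.p.}\partial_t\log|J(\lambda,t)|,\qquad \mathrm{Ric}(\lambda)=3\operatorname{f.p.}q(\lambda,t),\qquad \kappa_{ij}(\lambda)=\operatorname{f.p.}\vec H^i\partial_t^jq(\lambda,t).$$
In the setting of [1, 2] one has $\mathrm{Ric}(\lambda)=\operatorname{tr}\mathcal R_\lambda$.

The difficulty is that $\rho$ blows up where $\mathcal N$ jumps, so that taking finite parts does not commute with differentiating in $\lambda$. The remedy is to differentiate first. In Section 4 we construct a smooth function $\hat\rho$ near a given ample $\lambda$ such that
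$$D\hat\rho(\lambda)=\operatorname{f.p.}\big(D\,\partial_t\log|J|\big)(\lambda,t)\tag{1.4}$$
for every linear differential operator $D$ on $T^*M$. This determines the infinite jet of $\hat\rho$ at $\lambda$. Moreover, $\hat\rho=\rho$ at all nearby covectors where $\mathcal N$ equals $\mathcal N(\lambda)$. For analytic $H$ one can take
$$\hat\rho(\lambda')=\rho(\lambda')+\sum_z\frac1z,$$
where $z$ runs over the nonzero *complex conjugate times* of $\lambda'$ that tend to $0$ as $\lambda'\to\lambda$.

**Theorem 1.1.** *Let $H$ be any smooth Hamiltonian and $\lambda$ any ample covector. Then, as $t\to0$,*
$$J(\lambda,t)=C_\lambda t^{\mathcal N(\lambda)}e^{\int_0^t\hat\rho(\lambda(s))ds}\Big(1-\frac{t^2}{6}\mathrm{Ric}(\lambda)+O(t^3)\Big).\tag{1.5}$$
*The logarithm of the last factor has the Taylor series*
$$-\sum_{i,j\ge0}\kappa_{ij}(\lambda)\frac{t^{i+j+2}}{(i+j+2)!},\tag{1.6}$$
*which does not depend on $\mu$.*

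Along an equiregular extremal $\mathcal N$ is constant, so (1.5) contains (1.3). Ampleness cannot be dropped, since without it $J$ has no leading term. The theorem also covers rank-varying structures, and sub-Finsler or indefinite Hamiltonians wherever they are smooth. For the class (1.2), Proposition 3.1 computes $C_\lambda$ and $\rho(\lambda)$ from Lie brackets. The formula for $\rho$ contains an area term which vanishes in the equiregular case.

### 1.1. On the need for renormalization

One might hope to keep $\rho$ in (1.3), perhaps with a principal value of the integral or a different constant in front of the curvature. This is impossible.

**Theorem 1.2.**

*(i) Let $\lambda(s)$ be ample for all $s\in[0,T]$. Then $\rho(\lambda(\cdot))$ is integrable on $[0,T]$ if and only if $\mathcal N(\lambda(\cdot))$ is constant. For the class (1.2), this is equivalent to equiregularity.*

*(ii) There are analytic sub-Riemannian structures of rank two on $\mathbb R^5$, indexed by $\nu\in\mathbb R$, with a common ample extremal $\lambda(s)$, $s\in\mathbb R$, having the following property for the Lebesgue volume. For every $s$, including $s=0$, the growth vector, $C_{\lambda(s)}$, $\rho(\lambda(s))$ and the matrix of $\mathcal R_{\lambda(s)}$ in the defining orthonormal frame are independent of $\nu$. Nevertheless,*
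$$J(\lambda(0),t)=C_{\lambda(0)}\,t^{25}\big(1+\nu t^2+O(t^4)\big).$$

### 1.2. Uniformity in the covector

The expansion (1.3) is not uniform near covectors where equiregularity fails. The next result shows that a polynomial of bounded degree accounts for all of the non-uniformity. We write $X_i^j$ for the $j$-th Lie derivative of $X_i$ along $\gamma$, defined in Section 3.

**Theorem 1.3.** *Let $H$ have the form (1.2) and let $K\subset T^*M$ be compact. Assume that all covectors of $K$ are ample, or that $M,X_0,\dots,X_k,Q$ are real-analytic. Then there are $\varepsilon,C>0$ and integers $m,d$ such that the following holds for every ample $\lambda\in K$.*

*(i) For $0<t\le\varepsilon$, the ratio of $J(\lambda,t)$ to*
$$\sum_{1\le i_1,\dots,i_n\le k}\ \sum_{0\le j_1,\dots,j_n<m}t^{\,n+2(j_1+\dots+j_n)}\,\mu\big(X_{i_1}^{j_1},\dots,X_{i_n}^{j_n}\big)^2$$
*lies between $C^{-1}$ and $C$.*

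*(ii) There is a smooth family $P_s$ of real monic polynomials of degree at most $d$ such that $J(\lambda(s),t)$ is $P_s(t)$ times a positive smooth function for $|s|,|t|\le\varepsilon$. Let $Z(s)$ be the nonzero roots of $P_s$, with multiplicity. They satisfy $|z|\le C|\operatorname{Im}z|$. The quantities*
$$\hat\rho_\lambda(s)=\rho(\lambda(s))+\sum_{z\in Z(s)}\frac1z,\qquad \widehat{\mathrm{Ric}}_\lambda=\mathrm{Ric}(\lambda)-3\sum_{z\in Z(0)}\frac{1+\dot z}{z^2}$$
*are at most $C$ in absolute value, and for $|t|\le\varepsilon$,*
$$J(\lambda,t)=C_\lambda t^{\mathcal N(\lambda)}\prod_{z\in Z(0)}\Big(1-\frac tz\Big)\,e^{\int_0^t\hat\rho_\lambda(s)ds}\Big(1-\frac{t^2}6\widehat{\mathrm{Ric}}_\lambda+r_\lambda(t)\Big),\qquad |r_\lambda(t)|\le C|t|^3.\tag{1.7}$$

When there are multiple roots, $\sum\dot z/z^2$ means $-\frac{d}{ds}\big|_{s=0}\sum1/z$, summed over the roots issuing from $Z(0)$. In the analytic case $K$ may contain non-ample covectors. For smooth structures this cannot be allowed (Section 5.3).

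### 1.3. On the relation with earlier work

The order $\mathcal N(\lambda)$ is the *weight* of the Jacobi curve in the sense of Agrachev and Zelenko [3]. They define a Ricci curvature for curves of constant weight through an infinitesimal cross-ratio, and they also consider simple jumps of the weight in rank one. Proposition 2.2 below is their determinant formula for the trace of the cross-ratio, written for the geodesic cost. For constant weight, (1.6) follows from it by integration. The new point in Theorem 1.1 is that the weight may vary arbitrarily.

The order of $J$ along ample geodesics was computed in [2, Section 6.5]; see also [5]. The later comparison theory involving $\rho$ and curvature [6] assumes equiregularity. Theorem 1.3(i) is modeled on the volume estimate of Nagel, Stein and Wainger [9]. Badreddine and Rifford [4] used analyticity to obtain different uniform estimates near abnormal geodesics. Our use of Noetherianity, followed by a normalization in the spirit of the Nash blow-up, is a standard device of analytic geometry.

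### 1.4. Structure of the paper

Section 2 relates $J$ to the geodesic cost. Section 3 computes $C_\lambda$ and $\rho$ from the flag. Section 4 constructs $\hat\rho$ and proves Theorem 1.2(i). Section 5 contains the sub-Riemannian examples, including Theorem 1.2(ii). Theorems 1.1 and 1.3 are proved in Section 6, and one matrix computation is left to the appendix.

## 2. General setting

### 2.1. The Jacobi equation

Take canonical coordinates $(p,x)$, with $\mu=e^\psi dx$. Along $\lambda(t)$ let $A=(\partial_{p_i}\partial_{x_j}H)$, $B=\partial_p^2H$ and $R=\partial_x^2H$. A star denotes transposition. Variations $(\eta,\xi)$ of $(p,x)$ satisfy
$$\dot\xi=A\xi+B\eta,\qquad\dot\eta=-R\xi-A^*\eta.$$
For small times define a symmetric matrix $\Sigma$ and an invertible matrix $\Phi$ by
$$\dot\Sigma+\Sigma A+A^*\Sigma+\Sigma B\Sigma+R=0,\quad \Sigma(0)=0,\qquad\dot\Phi=(A+B\Sigma)\Phi,\quad\Phi(0)=\mathbb I.$$
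Set
$$\Gamma(s,t)=\int_s^t\Phi^{-1}B(\Phi^{-1})^*\,d\tau,\qquad\phi(t)=\psi(\gamma(t))+\log\det\Phi(t).$$
All these objects depend smoothly on $\lambda$.

**Lemma 2.1.** *For small $s,t$,*
$$J(\lambda(s),t-s)=e^{\phi(s)+\phi(t)}\det\Gamma(s,t).\tag{2.1}$$
*In particular $J(\lambda(t),-t)=(-1)^nJ(\lambda,t)$.*

*Proof.* Put $\zeta=\eta-\Sigma\xi$. Then $\dot\zeta=-(A+B\Sigma)^*\zeta$ and $\dot\xi=(A+B\Sigma)\xi+B\zeta$. Hence $\Phi^*\zeta$ is constant, and
$$\Phi(t)^{-1}\xi(t)=\Phi(s)^{-1}\xi(s)+\Gamma(s,t)\Phi(s)^*\zeta(s).\tag{2.2}$$
If $\xi(s)=0$, this gives $\xi(t)=\Phi(t)\Gamma(s,t)\Phi(s)^*\eta(s)$. Take determinants and use $\mu^*=e^{-\psi}dp$. The last assertion follows from $\Gamma(t,s)=-\Gamma(s,t)$. ∎

### 2.2. Geodesic cost and curvature

Suppose $J(\lambda,t)\ne0$. The Lagrangian submanifold $e^{-t\vec H}(T^*_{\gamma(t)}M)$ is then transversal to the fiber at $\lambda$. Near $\lambda$ it is the graph of $dc_t$, where $c_t$ is smooth also in $t$ and is unique up to a function of $t$. Since $d_xc_t=\lambda$, the function $\dot c_t=\partial_tc_t$ is critical at $x$. We may therefore define
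$$q(\lambda,t)=\operatorname{tr}\big(\partial_p^2H(\lambda)\;d_x^2\dot c_t\big).$$

In the setting of [1, 2], for ample $\lambda$ and small $t>0$, one may take for $c_t$ the geodesic cost $-S_t(\cdot,\gamma(t))$, where $S_t$ is the value function [2, Theorem 4.2 and Chapter 6]. Then $q=\sum_id^2_x\dot c_t(X_i)=\operatorname{tr}\mathcal Q_\lambda(t)$, where $\mathcal Q_\lambda(t)$ is the operator associated with $d_x^2\dot c_t$ on the distribution. By [2, Theorem A], every ample geodesic satisfies
$$\mathcal Q_\lambda(t)=t^{-2}\mathcal I_\lambda+\tfrac13\mathcal R_\lambda+O(t).$$
Thus $\mathrm{Ric}(\lambda)=\operatorname{tr}\mathcal R_\lambda$.

**Proposition 2.2** (cf. [3]). *For small $t$ with $J(\lambda,t)\neq0$,*
$$q=(\vec H-\partial_t)\,\partial_t\log|J|.\tag{2.3}$$

*Proof.* The tangent space at $\lambda$ to the graph of $dc_t$ consists of the variations with $\xi(t)=0$. By (2.2), the coordinate Hessian of $c_t$ at $x$ is $-\Gamma^{-1}$, where $\Gamma=\Gamma(0,t)$. Hence $q=\operatorname{tr}\big(B(0)\Gamma^{-1}(\partial_t\Gamma)\Gamma^{-1}\big)$. By (2.1), the right-hand side of (2.3) equals
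$$\partial_s\big|_{s=0}\operatorname{tr}\big(\Gamma(s,t)^{-1}\partial_t\Gamma(s,t)\big).$$
The two expressions agree, because $\partial_s\Gamma(0,t)=-B(0)$ and $\partial_s\partial_t\Gamma=0$. ∎

## 3. Geodesic flag and a formula for $\rho$

In this section $H$ has the form (1.2), with arbitrary smooth vector fields. The curve $\gamma$ is a trajectory of $\mathsf T_t=X_0+\sum_iu_i(t)X_i$, where $u_i(t)=\langle\lambda(t),X_i\rangle$. Set
$$X_i^j=(\partial_t+\operatorname{ad}\mathsf T_t)^jX_i\,\big|_{t=0,\,x},\qquad\mathcal F^a_\lambda=\operatorname{span}\{X_i^j:\ 1\le i\le k,\ j<a\}.$$
This is the flag of [1, 2]. Indeed, another admissible extension of $\dot\gamma$ changes the Lie derivative along $\gamma$ only by horizontal terms. In coordinates, the matrices $b_j(\lambda)=(X_1^j,\dots,X_k^j)$ satisfy
$$b_{j+1}=\vec Hb_j-A_0b_j,\qquad A_0(\lambda)=DX_0+\sum_i\langle\lambda,X_i\rangle DX_i.\tag{3.1}$$

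Differentiating (1.2) gives $B=b_0b_0^*$ and $A+B\Sigma=A_0+b_0F$. Here $F$ is the sum of $b_0^*\Sigma$ and of the $k\times n$ matrix with rows $p^*DX_i$. Therefore the matrices $\beta_j(t)=\Phi(t)^{-1}b_j(\lambda(t))$ satisfy
$$\dot\beta_j=\beta_{j+1}-\beta_0Fb_j,\qquad\Gamma(s,t)=\int_s^t\beta_0\beta_0^*\,d\tau.\tag{3.2}$$
By induction, for $j\ge1$ and suitable smooth matrices $E_{ij}$,
$$\beta_0^{(j)}=\beta_j-\beta_{j-1}Fb_0+\sum_{i\le j-2}\beta_iE_{ij}.\tag{3.3}$$

Suppose that $\mathcal F^a_\lambda=T_xM$ for some $a$. Choose a basis $p_1,\dots,p_n$ of $T_x^*M$ of unit $\mu^*$-volume, and integers $a_\alpha\geq 0$, such that the $p_\alpha$ with $a_\alpha\ge a$ span the annihilator of $\mathcal F_\lambda^a$ for every $a$. Define vectors of $\mathbb R^k$ by
$$v_\alpha^i=\frac{\langle p_\alpha,X_i^{a_\alpha}\rangle}{a_\alpha!},\qquad w_\alpha^i=\frac{\langle p_\alpha,X_i^{a_\alpha+1}\rangle}{(a_\alpha+1)!}.$$
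The $v_\alpha$ with $a_\alpha=a$ are independent, since no nonzero combination of the corresponding $p_\alpha$ annihilates $\mathcal F_\lambda^{a+1}$. So the functions $\tau^{a_\alpha}v_\alpha$ form a basis of a subspace $\mathcal E\subset L^2([0,1],\mathbb R^k)$. Let $G$ be their Gram matrix, and define $G_1$ and $\mathcal A$ as follows:
$$G_{\alpha\beta}=\frac{\langle v_\alpha,v_\beta\rangle}{a_\alpha+a_\beta+1},\qquad (G_1)_{\alpha\beta}=\frac{\langle v_\alpha,w_\beta\rangle}{a_\alpha+a_\beta+2},\qquad\mathcal A_{ij}=\sum_{\alpha,\beta}\frac{(G^{-1})_{\alpha\beta}\,v_\alpha^iv_\beta^j}{(a_\alpha+1)(a_\alpha+a_\beta+2)}.$$

**Proposition 3.1.** *The covector $\lambda$ is ample if and only if $\mathcal F_\lambda^a=T_xM$ for some $a$. In that case*
$$\mathcal N(\lambda)=n+2\sum_{a\ge1}(n-\dim\mathcal F_\lambda^a),\qquad C_\lambda=\det G,\tag{3.4}$$
$$\rho(\lambda)=\operatorname{div}_\mu\mathsf T_0(x)+2\operatorname{tr}(G^{-1}G_1)+\sum_{i,j=1}^k\mathcal A_{ij}\langle\lambda,[X_i,X_j]\rangle.\tag{3.5}$$

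The criterion and the value of $\mathcal N$ are those of [2, Section 6.5].

*Proof.* If some $p\neq0$ annihilates all the $X_i^j$, then $\beta_0^*p$ is flat by (3.3). Hence $\Gamma(0,t)p$ and $J(\lambda,t)$ are flat.

Otherwise put $L=F(0)b_0(\lambda)$, so that $L_{ij}=\langle\lambda,DX_i\,X_j\rangle$. By (3.3),
$$\beta_0(t)^*p_\alpha=t^{a_\alpha}\Big(v_\alpha+t\Big(w_\alpha-\frac{L^*v_\alpha}{a_\alpha+1}\Big)+O(t^2)\Big).$$
The Gram determinant of these functions on $[0,t]$ is $e^{2\phi(0)}\det\Gamma(0,t)$, by the normalization of the basis. Expanding it and using (2.1), we get
$$J(\lambda,t)=e^{\phi(t)-\phi(0)}\,t^{\sum(2a_\alpha+1)}\det G\,\Big(1+2t\Big(\operatorname{tr}(G^{-1}G_1)-\sum_{i,j}L_{ij}\mathcal A_{ij}\Big)+O(t^2)\Big).$$
This proves (3.4). Moreover $\dot\phi(0)=\operatorname{div}_\mu\mathsf T_0(x)+\operatorname{tr}L$.

Let $\Pi$ be the orthogonal projection onto $\mathcal E$, and regard the standard basis vectors $e_i$ as constant functions. Then
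$$\mathcal A_{ij}+\mathcal A_{ji}=\sum_{\alpha,\beta}\frac{(G^{-1})_{\alpha\beta}\,v_\alpha^iv_\beta^j}{(a_\alpha+1)(a_\beta+1)}=\langle\Pi e_i,e_j\rangle.$$
Each row of $L$ has the form $b_0^*p$ and so belongs to $\mathcal E$. It follows that $\sum L_{ij}(\mathcal A_{ij}+\mathcal A_{ji})=\operatorname{tr}L$. Therefore
$$\operatorname{tr}L-2\sum L_{ij}\mathcal A_{ij}=\sum(L_{ji}-L_{ij})\mathcal A_{ij}=\sum\mathcal A_{ij}\langle\lambda,[X_i,X_j]\rangle,$$
which gives (3.5). ∎

**Remark 3.2.** The skew part of $\mathcal A$ is the total signed area swept by the primitives of an orthonormal basis of $\mathcal E$. In the equiregular case the spaces $\operatorname{span}\{v_\alpha:a_\alpha=a\}$ decrease with $a$ [1, Section 3]. Then $\mathcal E$ has an orthonormal basis of Legendre polynomials times fixed vectors, and the last term of (3.5) vanishes. In general $\mathcal A$ need not be symmetric: the basis $e_1,e_2,\tau e_1,\tau^2(e_1+e_2)$ gives $\mathcal A_{12}-\mathcal A_{21}=-1/17$.

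**Remark 3.3.** With the normalization (1.1), $C_\lambda$ is quadratic in $\mu_x$. In the equiregular case it equals the Young diagram constant of [1] times the square of the $\mu$-volume of the canonical frame.

## 4. Renormalized volume geodesic derivative

The construction is needed on two different parameter spaces, so we give it in general form. Let $W$ be a manifold with a vector field $\Xi$, and write $w(s)=e^{s\Xi}(w)$. Let $\mathsf J(w,t)$ be real and smooth near $(w_0,0)$, and suppose that $\mathsf J(w_0,\cdot)$ has finite order $N$ at $0$. Malgrange's preparation theorem [7, Theorem 7.5.5] states that, near $(w_0,0)$,
$$\mathsf J=PU,\qquad P(w,t)=t^N+\sum_{j<N}a_j(w)t^j,\tag{4.1}$$
where $U$ and the $a_j$ are real and smooth, $U\ne0$, and $a_j(w_0)=0$. Define the smooth functions
$$\hat\rho(w)=\partial_t\log|U|(w,0),\qquad\hat q=(\Xi-\partial_t)\partial_t\log|U|.$$

**Lemma 4.1.**

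*(a) For $(w,t)$ near $(w_0,0)$,*
$$\mathsf J(w,t)=U(w,0)P(w,t)\exp\Big(\int_0^t\hat\rho(w(s))\,ds-\int_0^t\!\!\int_0^\tau\hat q(w(s),\tau-s)\,ds\,d\tau\Big).\tag{4.2}$$

*(b) For every linear differential operator $D$ on $W$ and every $j\ge1$,*
$$\big(D\partial_t^j\log|U|\big)(w_0,0)=\operatorname{f.p.}\big(D\partial_t^j\log|\mathsf J|\big)(w_0,t).$$

*(c) For $w$ near $w_0$, with sums over the nonzero roots of $P(w,\cdot)$,*
$$\operatorname{f.p.}\partial_t\log|\mathsf J|=\hat\rho(w)-\sum\frac1z,\qquad\operatorname{f.p.}(\Xi-\partial_t)\partial_t\log|\mathsf J|=\hat q(w,0)+\sum\frac1{z^2}-\Xi\sum\frac1z.$$
*In the last term, only the roots issuing from these nonzero roots are differentiated.*

*Proof.* (a) The derivative of $s\mapsto(\partial_t\log|U|)(w(s),\tau-s)$ is $\hat q(w(s),\tau-s)$. Integrating over $[0,\tau]$ gives
$$(\partial_t\log|U|)(w,\tau)=\hat\rho(w(\tau))-\int_0^\tau\hat q(w(s),\tau-s)\,ds.$$
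A second integration gives (4.2).

(b) We have
$$\partial_t\log|P|=\frac1t\cdot\frac{N+\sum_{j<N}ja_j(w)t^{j-N}}{1+\sum_{j<N}a_j(w)t^{j-N}}.$$
The denominator equals $1$ at $w_0$. So this function and all its derivatives in $(w,t)$, evaluated at $w_0$, are polynomials in $1/t$ without constant term. They contribute nothing to the finite part.

(c) Write $P(w,t)=t^{N'}P^1(w,t)$ with $P^1(w,0)\ne0$. The two factors are coprime. By the inverse function theorem, this extends to a smooth factorization $P=P^0P^1$ into monic polynomials near $w$. The argument of (b), applied at $w$, shows that $P^0$ contributes nothing. Finally, $\partial_t\log|P^1|=\sum(t-z)^{-1}$ is smooth near $t=0$. Its value there is $-\sum z^{-1}$ and its $t$-derivative is $-\sum z^{-2}$. ∎

**Definition 4.2.** The *renormalized volume geodesic derivative* at an ample covector $\lambda$ is the function $\hat\rho$ obtained from $\mathsf J=J$, $\Xi=\vec H$ and $w_0=\lambda$.

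Lemma 4.1(b) gives (1.4), so the jet of $\hat\rho$ at $\lambda$ does not depend on the factorization. If $\lambda'$ is near $\lambda$ and $\mathcal N(\lambda')=\mathcal N(\lambda)$, then $P(\lambda',t)=t^{\mathcal N(\lambda)}$, and hence $\hat\rho(\lambda')=\rho(\lambda')$.

Replacing $\mu$ by $e^{\chi}\mu$ multiplies $J$ by $e^{\chi(x)+\chi(\gamma(t))}$. We may keep the same $P$, and then $\hat\rho$ changes by $d\chi(\dot\gamma)$, as in the Riemannian case. If $H$ is analytic, we may take for $P$ the Weierstrass polynomial of the coordinate Jacobian. Its nonzero roots are the small complex conjugate times, and Lemma 4.1(c) gives the formula for $\hat\rho$ stated in the introduction.

*Proof of Theorem 1.2(i).* Let $N_*$ be the minimum of $\mathcal N(\lambda(s))$ on $[0,T]$. Then
$$J(\lambda(s),t)=t^{N_*}\big(c(s)+c_1(s)t+O(t^2)\big),$$
with $c,c_1$ smooth, and $c(s)\ne0$ exactly when $\mathcal N(\lambda(s))=N_*$. By Lemma 2.1, $J(\lambda(s+t),-t)=(-1)^nJ(\lambda(s),t)$. Comparing the first two coefficients where $c\ne0$ gives $2c_1=\dot c$, that is,
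$$\rho(\lambda(s))=\tfrac12\tfrac d{ds}\log|c(s)|.$$
If $\mathcal N$ is constant, this function is smooth. Otherwise $c$ vanishes at an endpoint of some component of $\{c\ne0\}$, and $\rho$ is not integrable on that component.

For the class (1.2), each summand $n-\dim\mathcal F^a_{\lambda(s)}$ in (3.4) is an upper semicontinuous nonnegative integer. Their sum is therefore locally constant if and only if each of them is. ∎

## 5. Sub-Riemannian manifolds

On $\mathbb R\times\mathbb R^{n-1}$, with coordinates $(\tau,y)$ and the Lebesgue volume, consider the orthonormal frame
$$X_1=\partial_\tau,\qquad X_2=\sum_af_a(\tau)\,\partial_{y_a}.$$
The curve $\lambda(s)=d\tau|_{(s,0)}$ is an extremal. Along it $A=R=0$ and $B=\operatorname{diag}(1,ff^*)$. Hence $\Phi=\mathbb I$ and
$$J(\lambda(s),t)=t\,\det\int_s^{s+t}f f^*\,d\tau.\tag{5.1}$$
The flag is generated by $\partial_\tau$ and the successive derivatives of $f$ at $s$. Since $\Gamma$ is block diagonal, $\mathcal Q_{\lambda(s)}(t)$ is diagonal in the frame $X_1,X_2$, with first entry $t^{-2}$. Thus
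$$\mathcal R_{\lambda(s)}=\operatorname{diag}\big(0,\mathrm{Ric}(\lambda(s))\big).\tag{5.2}$$

### 5.1. The Martinet structure

For $f=(1,\tau^2)$, formula (5.1) gives
$$J(\lambda(s),t)=\tfrac4{45}\,t^5\big(t^2+\tfrac{15}4st+\tfrac{15}4s^2\big).$$
For $s\ne0$ we find $\rho=1/s$ and $\mathrm{Ric}=-8/(5s^2)$. Both poles come entirely from the complex conjugate times $z=s(-15\pm i\sqrt{15})/8$. At $s=0$ the order jumps from $5$ to $7$, and (1.5) holds with $\hat\rho(\lambda(\cdot))=0$ and $\mathrm{Ric}(\lambda(0))=0$.

### 5.2. Proof of Theorem 1.2(ii)

*The structures.* Let $\Lambda=\{0,1,4,5\}$, $\chi(z)=\prod_{a\in\Lambda}(z-a)$ and $\theta=\tau\partial_\tau$. Given a real affine function $\ell$, let $\tilde\ell$ be the affine function with $\tilde\ell(a)=\ell(a)\ell(a+2)/12$ for $a=0,1$. Consider the equation
$$\big(\chi(\theta)+\tau^2\ell(\theta)+\tau^4\tilde\ell(\theta)\big)f=0.\tag{5.3}$$
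For $a\in\Lambda$, a series $f_a=\sum_{j\ge0}c_j\tau^{a+2j}$ with $c_0=1$ solves it if
$$\chi(a+2j)c_j+\ell(a+2j-2)c_{j-1}+\tilde\ell(a+2j-4)c_{j-2}=0\qquad(j\ge1,\ c_{-1}=0).$$
The coefficient of $c_j$ vanishes only for $a\in\{0,1\}$ and $j=2$. In those cases the equation holds by the choice of $\tilde\ell$, since $\chi(2)=\chi(3)=12$, and we set $c_2=0$. For large $j$ we have $|c_j|\le Cj^{-3}(|c_{j-1}|+|c_{j-2}|)$. We thus obtain entire solutions
$$f_a=\tau^a+\alpha_a\tau^{a+2}+O(\tau^{a+4}),\qquad\alpha_a=-\frac{\ell(a)}{\chi(a+2)}.\tag{5.4}$$

After division by $\tau^4$, equation (5.3) reads
$$f''''-4\tau^{-1}f'''+6\tau^{-2}f''+g_1f'+g_0f=0,\tag{5.5}$$
where only $g_0,g_1$ depend on $\ell$. By Abel's formula and (5.4), the Wronskian of the $f_a$ is $240\,\tau^4$. Hence $f=(f_a)_{a\in\Lambda}$ defines an analytic bracket-generating structure of rank two on $\mathbb R^5$. The growth vector of $\lambda(s)$ is $(2,3,4,5)$ for $s\ne0$, and $(2,3,3,3,4,5)$ for $s=0$.

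*The invariants for $s\ne0$.* Let $y_0,\dots,y_3$ solve (5.5) with $y_j^{(i)}(s)=\delta_{ij}$ for $0\le i\le3$. We claim that the $(j+2)$-jet of $y_j$ at $s$ does not depend on $\ell$. This is clear for $j=0,1$. For $j=2,3$, the terms containing $g_0,g_1$ in (5.5) vanish at $s$. For $j=3$ their first derivatives vanish as well. This proves the claim.

Passing to this basis multiplies the determinant in (5.1) by a factor that depends only on the Wronskian at $s$. So the first three Taylor coefficients of $t^{-17}J(\lambda(s),t)$ are functions of $s$ independent of $\ell$. They determine $C_{\lambda(s)}$ and $\rho(\lambda(s))$, and by (2.3) they also determine $\mathrm{Ric}(\lambda(s))$.

*The invariants for $s=0$.* For $a,b\in\Lambda$ and small $\sigma$, put
$$G(\sigma)_{ab}=\int_\sigma^1\tau^{a+b}d\tau,\qquad G_2(\sigma)_{ab}=\alpha_b\int_\sigma^1\tau^{a+b+2}d\tau,\qquad h(\sigma)=2\operatorname{tr}\big(G(\sigma)^{-1}G_2(\sigma)\big).$$
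Rescaling the integral in (5.1) and using (5.4), we obtain, for $t>0$ and $\sigma=s/t$,
$$\log J(\lambda(s),t-s)=25\log t+\log\big((1-\sigma)\det G(\sigma)\big)+t^2h(\sigma)+t^4e(\sigma,t),$$
with $e$ analytic near $(0,0)$. Setting $s=0$, we see that $C_{\lambda(0)}=\det G(0)$ and $\rho(\lambda(0))=0$ for every $\ell$, and that
$$J(\lambda(0),t)=C_{\lambda(0)}t^{25}\big(1+h(0)t^2+O(t^4)\big).$$
Applying $\partial_s\partial_t$ at $s=0$ and using (2.3) gives $\mathrm{Ric}(\lambda(0))=3h'(0)$. The following lemma is proved in Appendix A.

**Lemma 5.1.** *The linear map $\ell\mapsto(h(0),h'(0))$ is an isomorphism from the space of affine functions onto $\mathbb R^2$.*

Choose $\ell$ with $h(0)=\nu$ and $h'(0)=0$. In view of (5.2), this proves Theorem 1.2(ii). ∎

### 5.3. Smooth structures near a non-ample covector

Let $g(\tau)=e^{-1/\tau^2}$, with $g(0)=0$. On $\mathbb R^3$ take
$$X_1=\partial_\tau,\qquad X_2=\partial_{y_1}+(g(\tau)+\tau y_1)\partial_{y_2}.$$
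This structure is bracket-generating, since $[X_2,[X_1,X_2]]=\partial_{y_2}$. The term $\tau y_1$ does not affect the 2-jet of $H$ along $\lambda(s)$, so (5.1) holds with $f=(1,g)$. Thus $\lambda(s)$ is ample for $s>0$, while $J(\lambda(0),t)$ is flat at $0$ and positive for $t>0$.

Suppose that Theorem 1.3(ii) held for $K=\lambda([0,1])$. On a fixed interval $[0,\delta]$, the functions $J(\lambda(s),\cdot)$ with $0<s\le 1$ would be uniformly comparable to polynomials of degree at most $d$. Hence, for some $c>0$,
$$\max_{[0,t]}J(\lambda(s),\cdot)\ge c\,t^d\max_{[0,\delta]}J(\lambda(s),\cdot),\qquad0<t\le\delta.$$
Letting $s\to0$ contradicts flatness.

## 6. Proof of the main results

### 6.1. Proof of Theorem 1.1

Apply Lemma 4.1 with $\mathsf J=J$, $\Xi=\vec H$ and $w=w_0=\lambda$. Here $P(\lambda,t)=t^{\mathcal N(\lambda)}$ and $U(\lambda,0)=C_\lambda$. By (4.2), the logarithm of the last factor in (1.5) is exactly
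$$-\int_0^t\!\!\int_0^\tau\hat q(\lambda(s),\tau-s)\,ds\,d\tau.$$
Lemma 4.1(b) and Proposition 2.2 give
$$\vec H^i\partial_t^j\hat q(\lambda,0)=\operatorname{f.p.}\vec H^i\partial_t^j(\vec H-\partial_t)\partial_t\log|J|=\kappa_{ij}(\lambda).$$
Since
$$\int_0^t\!\!\int_0^\tau\frac{s^i(\tau-s)^j}{i!\,j!}\,ds\,d\tau=\frac{t^{i+j+2}}{(i+j+2)!},$$
Taylor's formula for the smooth function $\hat q$ gives (1.6). Finally $\kappa_{00}=\frac13\mathrm{Ric}$, which gives (1.5). ∎

### 6.2. Proof of Theorem 1.3

By compactness it suffices to treat the ample covectors near a given $\lambda_0\in K$. If $\lambda_0$ is not ample, Lemma 4.1 does not apply to $J$ itself. We will factor out of $J$ a constant depending on $\lambda$, and embed what remains in a compact family of functions of finite order.

*Step 1: a finite system.* There are an integer $m$ and smooth $k\times k$ matrices $D_j$ near $\lambda_0$ such that
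$$b_m=\sum_{j<m}b_jD_j.\tag{6.1}$$
If $\lambda_0$ is ample, this holds because $(b_0,\dots,b_{m-1})$ has a smooth right inverse for large $m$. In the analytic case, the columns of $b_0,\dots,b_{m-1}$ generate an increasing sequence of submodules of $\mathcal O^n$, where $\mathcal O$ is the ring of analytic germs at $\lambda_0$. This ring is Noetherian, so the sequence stabilizes, which gives (6.1).

By (3.1) and (6.1), every later $b_j$ is also a combination of $b_0,\dots,b_{m-1}$ on the same neighborhood. In particular $m$ may be increased freely, and $\mathbf b=(b_0,\dots,b_{m-1})$ has rank $n$ at every ample covector near $\lambda_0$.

*Step 2: normalization.* Let $\mathcal S$ be the compact manifold of $n\times km$ matrices $V$ with $VV^*=\mathbb I$. For $\lambda$ near $\lambda_0$ and $V\in\mathcal S$, let $y=(y_0,\dots,y_{m-1})$ solve the linear system along $\lambda(t)$
$$\dot y_j=y_{j+1}-y_0Fb_j\quad(0\le j<m),\qquad y_m:=\sum_{j<m}y_jD_j,\qquad y(0)=V.$$
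The matrix $y(s)$ has rank $n$ for all small $s$. For $w=(\lambda,V,s)$ define the smooth function
$$\mathsf J(w,t)=e^{\phi(s)+\phi(s+t)}\det\int_s^{s+t}y_0y_0^*\,d\tau.$$

If $\lambda$ is ample, write $\mathbf b(\lambda)=g_\lambda V_\lambda$ with $g_\lambda=(\mathbf b\mathbf b^*)^{1/2}$ invertible and $V_\lambda\in\mathcal S$. By (3.2), (6.1) and uniqueness, $\beta_j=g_\lambda y_j$ when $V=V_\lambda$. Hence
$$J(\lambda(s),t)=(\det g_\lambda)^2\,\mathsf J\big((\lambda,V_\lambda,s),t\big).\tag{6.2}$$

*Step 3: a two-sided estimate.* We claim that, for small $s,t$ and uniformly in $w$ and $p\in\mathbb R^n$,
$$\Big|\int_s^{s+t}|y_0^*p|^2d\tau\Big|\asymp\sum_{j<m}|t|^{2j+1}|y_j(s)^*p|^2.\tag{6.3}$$
Put $f=y_0^*p$. As in (3.3), the vectors $(f^{(j)}(s))_{j<m}$ and $(y_j(s)^*p)_{j<m}$ are related by a bounded unipotent triangular matrix. So for $|t|\le1$ the right-hand side of (6.3) is comparable to $\sum_{j<m}|t|^{2j+1}|f^{(j)}(s)|^2$. By scaling and equivalence of norms, this is comparable to the squared $L^2$ norm, between $s$ and $s+t$, of the Taylor polynomial of $f$ at $s$ of degree $m-1$.

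The linear system gives $|f^{(m)}|\le C|y(s)^*p|$ on that interval. The squared norm of the Taylor remainder is therefore at most $C|t|^{2m+1}|y(s)^*p|^2$. This is at most $Ct^2$ times the right-hand side of (6.3), and the claim follows.

Taking determinants of the two quadratic forms in (6.3), we get
$$|\mathsf J(w,t)|\asymp\det\sum_{j<m}|t|^{2j+1}y_j(s)y_j(s)^*.\tag{6.4}$$
Take $s=0$ and $V=V_\lambda$, and multiply by $(\det g_\lambda)^2$. Since $g_\lambda y_j(0)=b_j(\lambda)$, the Cauchy–Binet formula proves (i).

*Step 4: preparation.* Since $VV^*=\mathbb I$, the right-hand side of (6.4) at $s=0$ is at least $|t|^{n(2m-1)}$. So Lemma 4.1, with $\Xi=\partial_s$, applies at every point $(\lambda_0,V,0)$, with degree at most $d=n(2m-1)$. The unit $U$ is positive, because $\mathsf J>0$ for small $t>0$.

For each such point choose $\delta>0$ and a compact neighborhood on which (4.1) and (4.2) hold for $|t|\le\delta$, and on which all roots of $P$ have modulus less than $\delta$. The interiors of finitely many of these neighborhoods cover $\{\lambda_0\}\times\mathcal S\times\{0\}$. Hence there is $\varepsilon>0$ such that, for all $\lambda$ near $\lambda_0$ and all $V$, the segment $\{(\lambda,V,s):|s|\le\varepsilon\}$ lies in one of them. We take $\varepsilon$ smaller than each of the corresponding $\delta$.

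For ample $\lambda$, use such a neighborhood for $V=V_\lambda$. Put $w=(\lambda,V_\lambda,0)$ and $P_s=P(w(s),\cdot)$. By (6.2), Proposition 2.2 and Lemma 4.1(c),
$$\hat\rho_\lambda(s)=\hat\rho(w(s)),\qquad\widehat{\mathrm{Ric}}_\lambda=3\hat q(w,0).$$
Only finitely many smooth functions $\hat\rho,\hat q$ occur, each on a compact set. So these quantities are uniformly bounded, and the double integral in (4.2) equals $\frac12\hat q(w,0)t^2+O(|t|^3)$ uniformly. Comparing leading terms at $t=0$ gives
$$(\det g_\lambda)^2\,U(w,0)P_0(t)=C_\lambda t^{\mathcal N(\lambda)}\prod_{z\in Z(0)}(1-t/z).$$
Thus (4.2) yields (1.7).

*Step 5: the roots.* The right-hand side of (6.4) is positive for $t\ne0$ and nondecreasing in $|t|$. Hence $P_s(t)\ne0$ and $|P_s(t')|\le C|P_s(t)|$ for real $t,t'$ with $|t'|\le|t|\le\delta$ and $t\ne0$. Since the degree is bounded, scaling and equivalence of norms give
$$|P_s'(\zeta)|\le C'|P_s(t)|/|t|\qquad\text{for complex }|\zeta|\le2|t|.$$
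Let $z\in Z(s)$ and $t=\operatorname{Re}z$. If $|\operatorname{Im}z|\ge|t|$, there is nothing to prove. Otherwise
$$|P_s(t)|=|P_s(t)-P_s(z)|\le C'|P_s(t)|\,\frac{|\operatorname{Im}z|}{|t|},$$
so $|\operatorname{Re}z|\le C'|\operatorname{Im}z|$. ∎

## Appendix A. Proof of Lemma 5.1

Write $G$ and $G_2$ for the values at $\sigma=0$, so that $G_{ab}=1/(a+b+1)$ is a Cauchy matrix. We invert it by the classical method of partial fractions. Set
$$\Theta(z)=\frac{\chi(z-1)}{\chi(-z)}=1+\sum_{a\in\Lambda}\frac{r_a}{z+a},\qquad r_a=-\frac{\chi(-a-1)}{\chi'(a)}.$$
Explicitly, $(r_0,r_1,r_4,r_5)=(3,-21,225,-231)$. For $c\notin\Lambda$,
$$\frac{\Theta(z)}{z+c}=\frac{\Theta(-c)}{z+c}+\sum_{a\in\Lambda}\frac{r_a}{(c-a)(z+a)}.\tag{A.1}$$
The function $\Theta$ vanishes on $\Lambda+1$. The identity $\Theta(z)\Theta(1-z)=1$ gives $\Theta'(b+1)=-1/r_b$ for $b\in\Lambda$. Evaluating (A.1) on $\Lambda+1$, first with $c=-b-1$ and then with $c=b+2$, yields
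$$(G^{-1})_{ab}=\frac{r_ar_b}{a+b+1},\qquad(G^{-1}G_2)_{ab}=-\frac{\alpha_br_a}{(b+2-a)\Theta(-b-2)}=\frac{r_a\,\ell(b)}{(b+2-a)\chi(-b-3)}.$$

Put $\omega_b=r_b/\chi(-b-3)$, that is,
$$(\omega_0,\omega_1,\omega_4,\omega_5)=\Big(\frac1{224},-\frac7{480},\frac{75}{2464},-\frac{77}{3744}\Big).$$
At $\sigma=0$ we have $\partial_\sigma G=-e_0e_0^*$ and $\partial_\sigma G_2=0$. Therefore
$$h(0)=\sum_{b\in\Lambda}\omega_b\ell(b),\qquad h'(0)=2\sum_{b\in\Lambda}(G^{-1}G_2)_{0b}(G^{-1})_{b0}=18\sum_{b\in\Lambda}\frac{\omega_b\,\ell(b)}{(b+1)(b+2)}.$$
In the basis $\ell=1$, $\ell=z$, the matrix of $\ell\mapsto10^4\big(h(0),h'(0)/18\big)$ is
$$\begin{pmatrix}-2.47&43.39\\3.27&-8.20\end{pmatrix},$$
with an error below $0.01$ in each entry. Its determinant is less than $-100$, so the map is invertible. ∎

## References

[1] A. Agrachev, D. Barilari, E. Paoli, *Volume geodesic distortion and Ricci curvature for Hamiltonian dynamics*, Ann. Inst. Fourier 69 (2019); arXiv:1602.08745.

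[2] A. Agrachev, D. Barilari, L. Rizzi, *Curvature: a variational approach*, Mem. Amer. Math. Soc. 256 (2018); arXiv:1306.5318.

[3] A. Agrachev, I. Zelenko, *Geometry of Jacobi curves I, II*, J. Dynam. Control Systems 8 (2002), 93–140 and 167–215.

[4] Z. Badreddine, L. Rifford, *Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups*, Ann. Inst. Fourier 70 (2020); arXiv:1712.09900.

[5] D. Barilari, L. Rizzi, *Sub-Riemannian interpolation inequalities*, Invent. Math. 215 (2019); arXiv:1705.05380.

[6] D. Barilari, L. Rizzi, *Bakry–Émery curvature and model spaces in sub-Riemannian geometry*, Math. Ann. 377 (2020); arXiv:1906.08307.

[7] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[8] I. H. Munive, *Sub-Riemannian curvature of Carnot groups with rank-two distributions*, J. Dyn. Control Syst. 23 (2017); arXiv:1605.07530.

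[9] A. Nagel, E. M. Stein, S. Wainger, *Balls and metrics defined by vector fields I: Basic properties*, Acta Math. 155 (1985), 103–147.
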